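\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\UU}{\mathscr U}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\Ret}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\title{A characterization of common hypercyclic and\\
common upper frequently hypercyclic subspaces}
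\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the countable families of operators on $\ell_p$,
$1\le p<\infty$, that admit a common $\UU$-frequently hypercyclic
subspace. Nothing is assumed about the operators, and the subspace can
always be chosen without frequently hypercyclic vectors. An analogous
condition characterizes common hypercyclic subspaces when each operator
is mixing or has a dense set of orbits tending to zero. On arbitrary
separable Banach spaces we solve both problems for operators satisfying
the Frequent Hypercyclicity Criterion. For weighted shifts the
conditions become explicit. They show that two chaotic shifts, each with
a $\UU$-frequently hypercyclic subspace, may share a hypercyclic
subspace but no $\UU$-frequently hypercyclic one, and that the pairs of
shifts with a common hypercyclic subspace form a non-Borel set.
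\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

Let $T$ be a bounded linear operator on a separable
infinite-dimensional Banach space $X$, real or complex. For $x\in X$
and $V\subset X$, put
\[
\Ret_T(x,V):=\{n\ge0:T^nx\in V\}.
\]
The vector $x$ is \emph{hypercyclic} if this set is infinite for every
nonempty open set $V$. It is \emph{$\UU$-frequently hypercyclic}
\cite{Shk} if all these sets have positive upper density, and
\emph{frequently hypercyclic} \cite{BG} if they have positive lower
density. A \emph{hypercyclic subspace} is a closed infinite-dimensional
subspace whose nonzero vectors are hypercyclic, and
\emph{$\UU$-frequently hypercyclic subspaces} are defined likewise. Such
a subspace is \emph{common} to a family $\TT$ of operators if it has the
stated property for each $T\in\TT$.

For one operator, the existence of hypercyclic subspaces is well
understood. Montes-Rodr\'iguez \cite{Mon} gave the first general
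sufficient condition. The following characterization is due to
Gonz\'alez, Le\'on-Saavedra and Montes-Rodr\'iguez \cite{GLM} for weakly
mixing operators, and to Barbosa \cite{Bar} in general.

\begin{theorem}\label{thm:known}
A hypercyclic operator on a complex Banach space has a hypercyclic
subspace if and only if its essential spectrum meets the closed unit
disk.
\end{theorem}

More is known under the Frequent Hypercyclicity Criterion. Menet
\cite{MenHer} showed, without spectral theory, that such an operator has
a hypercyclic subspace exactly when some closed infinite-dimensional
subspace contains no vector whose orbit tends to infinity. B\`es and
Menet \cite{BM} showed that, on a complex Banach space, it then has a
$\UU$-frequently hypercyclic subspace as well.

Countably many hypercyclic operators always have a residual set of
common hypercyclic vectors. However, Aron, B\`es, Le\'on and Peris
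\cite{ABLP} observed that operators with hypercyclic subspaces need not
share one, and they gave a sufficient condition for a countable family
to do so. Bayart \cite{Bay} and B\`es and Menet \cite{BM} found
sufficient conditions for continuous families, and \cite{BM} contains
spectral characterizations for certain families generated by one
operator, such as its scalar multiples. Recently, Albuquerque, Alves,
Botelho and F\'avaro \cite{AABF} solved a problem from \cite{BM}: the
backward shifts with weights $(1+\mu/n)_{n\geq 1}$, $\mu>1$, have a
common $\UU$-frequently hypercyclic subspace. They also showed that
frequently hypercyclic vectors can be avoided, both for this family and
for every single shift with a $\UU$-frequently hypercyclic subspace.

These results do not provide a necessary and sufficient condition, even
for two arbitrary weighted shifts. We therefore consider the following
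questions.

\begin{question}\label{q:1}
Which countable families of operators have a common hypercyclic
subspace? Which have a common $\UU$-frequently hypercyclic subspace?
\end{question}

\begin{question}\label{q:2}
Are these two properties equivalent under the Frequent Hypercyclicity
Criterion, as they are for one operator? Can they be decided by a
formula as simple as those known for one operator?
\end{question}

By a \emph{block sequence} in $\ell_p=\ell_p(\N_0)$ we mean a sequence
$\bu=(u_j)$ of unit vectors with successive finite supports. For an
operator $T$ on $\ell_p$, put
\[
a_n(T,\bu):=\limsup_{j\to\infty}\|T^nu_j\|\qquad(n\ge0).
\]
We say that $T$ has \emph{dense null orbits} if $T^nx\to0$ for a dense
set of vectors $x$. This holds for every unilateral weighted backward
shift. Recall also that $T$ is \emph{mixing} if, for all nonempty open
sets $U$ and $V$, the set $T^n(U)$ meets $V$ for all large $n$. Our main
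result is the following.

\begin{theorem}\label{thm:lp}
Let $1\le p<\infty$, and let $\TT$ be any countable family of operators
on $\ell_p$. The following assertions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep,topsep=2pt]
\item\label{it:i} $\TT$ has a common $\UU$-frequently hypercyclic
subspace.
\item\label{it:ii} $\TT$ has a common $\UU$-frequently hypercyclic
subspace in which no vector is frequently hypercyclic for any member of
$\TT$.
\item\label{it:iii} There are a vector $x$ and a block sequence $\bu$
such that, for every $T\in\TT$ and every nonempty open set $V$, the
sequence $(a_n(T,\bu))_n$ is bounded on a subset of $\Ret_T(x,V)$ of
positive upper density.
\end{enumerate}
If each member of $\TT$ is mixing or has dense null orbits, the
assertions remain equivalent when ``$\UU$-frequently hypercyclic'' is
replaced by ``hypercyclic'' and the subset in \ref{it:iii} is only
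required to be infinite.
\end{theorem}

The operators need not commute, and the sets of times in \ref{it:iii}
may be unrelated for different operators.

On a general Banach space we obtain an answer for the usual classes of
frequently hypercyclic operators, and the vector $x$ disappears from the
condition. An operator is \emph{chaotic} if it is hypercyclic and has a
dense set of periodic points. It is \emph{ergodic} if it has an ergodic
invariant Borel probability measure with full support. An operator
satisfying the Frequent Hypercyclicity Criterion is chaotic and has
dense null orbits \cite[Section~9.2]{GP}.

\begin{theorem}\label{thm:banach}
Let $\TT$ be a countable family of operators on a separable Banach
space.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep,topsep=2pt]
\item Suppose that each member of $\TT$ is chaotic with dense null
orbits. Then $\TT$ has a common hypercyclic subspace if and only if
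there is a closed infinite-dimensional subspace $M$ such that
$\liminf_n\|T^ny\|<\infty$ for all $y\in M$ and $T\in\TT$.
\item Suppose that each member of $\TT$ is either chaotic with dense
null orbits, or ergodic. Then $\TT$ has a common $\UU$-frequently
hypercyclic subspace if and only if there is a closed
infinite-dimensional subspace $M$ such that, for all $y\in M$ and
$T\in\TT$, the sequence $(T^ny)_n$ is bounded on some set of positive
upper density.
\end{enumerate}
In both cases, the common subspace can be chosen so that none of its
vectors is frequently hypercyclic for any member of $\TT$.
\end{theorem}

For a single operator satisfying the Frequent Hypercyclicity Criterion,
part (a) is Menet's theorem quoted above.

Let $\bw=(\omega_k)_{k\ge1}$ be a bounded sequence of nonzero scalars,
and let $B_\bw$ be the shift on $\ell_p$ given by $B_\bw e_0=0$ and
$B_\bw e_k=\omega_ke_{k-1}$. For an increasing sequence of integers
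$\kappa=(k_j)$, write
\[
a_n(\bw,\kappa):=a_n\bigl(B_\bw,(e_{k_j})_j\bigr)
=\limsup_{j\to\infty}|\omega_{k_j}\omega_{k_j-1}\cdots\omega_{k_j-n+1}|.
\]
Theorem~\ref{thm:lp} then becomes a statement about the weights alone.

\begin{theorem}\label{thm:shifts}
Let $\mathcal W$ be a countable set of weight sequences, and consider
the shifts $B_\bw$, $\bw\in\mathcal W$, on $\ell_p$, $1\le p<\infty$.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep,topsep=2pt]
\item They have a common hypercyclic subspace if and only if there is
$\kappa$ such that, for all $\bw\in\mathcal W$ and $q\ge0$, there is a
set of integers $n$ on which $a_n(\bw,\kappa)$ is bounded and
$|\omega_1\cdots\omega_{n+q}|$ is unbounded.
\item They have a common $\UU$-frequently hypercyclic subspace if and
only if there is $\kappa$ such that, for all $\bw\in\mathcal W$, the
series $\sum_n|\omega_1\cdots\omega_n|^{-p}$ converges and
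$a_n(\bw,\kappa)$ is bounded on a set of positive upper density.
\end{enumerate}
\end{theorem}

This gives a negative answer to both parts of Question~\ref{q:2}. Let
$\Xi$ be the compact space of pairs of weight sequences with values in
$\{1/2,4\}$, with the product topology.

\begin{theorem}\label{thm:pairs}
Let $1\le p<\infty$.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep,topsep=2pt]
\item There are two weighted backward shifts on $\ell_p$ which have a
common hypercyclic subspace but no common $\UU$-frequently hypercyclic
subspace, although each satisfies the Frequent Hypercyclicity Criterion
and has a $\UU$-frequently hypercyclic subspace.
\item The set of pairs in $\Xi$ whose shifts have a common hypercyclic
subspace in $\ell_p$ is complete analytic, and hence not Borel. The same
holds for common $\UU$-frequently hypercyclic subspaces.
\end{enumerate}
\end{theorem}

For one shift, both properties are expressed by sums, suprema and infima
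of products of weights \cite{MenShift,BM}. Part (b) rules out any such
formula for two shifts. In this sense, the existential quantifiers in
Theorems~\ref{thm:lp}--\ref{thm:shifts} cannot be eliminated.

Two cases of the general problem remain outside our results. We do not
characterize uncountable families, so the theorem of \cite{AABF} on the
weights $(1+\mu/n)$ is not a consequence of ours. We also do not remove
the hypothesis in the last sentence of Theorem~\ref{thm:lp}.

Section~\ref{sec:back} sets up the notation. Section~\ref{sec:constr}
contains the construction behind all the existence statements.
Theorem~\ref{thm:lp} is proved in Section~\ref{sec:lp}, where the main
point is the necessity of \ref{it:iii}. Theorem~\ref{thm:banach} is
proved in Section~\ref{sec:banach}, and the results on shifts in
Section~\ref{sec:shifts}. Two technical lemmas are deferred to
Section~\ref{sec:tech}.

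\section{Background and Notation}\label{sec:back}

From now on, \emph{subspace} without qualification means closed
infinite-dimensional subspace. The closed unit ball of a subspace $Z$ is
denoted by $B_Z$.

\subsection{Large sets of integers}

For $A\subset\N_0$, let $\dd_N(A):=\#(A\cap[0,N])/(N+1)$. We treat two
cases simultaneously:
\[
\text{case (H): }\ \varphi_N(A):=\mathbf 1_A(N),
\qquad\qquad
\text{case (U): }\ \varphi_N(A):=\dd_N(A).
\]
In either case, $\varphi_N$ is a probability measure carried by $[0,N]$,
and $\varphi_N(F)\to0$ for finite $F$. We call $A$ \emph{large} if
$\limsup_N\varphi_N(A)>0$, and we call $x$ \emph{$\varphi$-hypercyclic}
for $T$ if $\Ret_T(x,V)$ is large for every nonempty open set $V$. This
means hypercyclic in case (H) and $\UU$-frequently hypercyclic in case
(U).

Translates of large sets are large, and if a finite union is large, then
so is one of its members. Splitting a large set into residue classes and
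translating one of them gives the next lemma.

\begin{lemma}\label{lem:multiples}
Let $K\geq 1$ and $0\le c_{n+1}\le Kc_n$ for all $n$. If $(c_n)$ is
bounded on a large set, then for every $L\ge1$ it is bounded on a large
set of multiples of $L$.
\end{lemma}

\subsection{Standard facts}

Let $\VV$ be the family of open balls with rational radii and with
centers in a fixed countable dense subset of $X$. If $V=B(v,\rho)$, we
write $2V:=B(v,2\rho)$. We shall use the following facts.
\begin{enumerate}[label=(F\arabic*),noitemsep,topsep=3pt]
\item\label{F1} For each finite-dimensional $F\subset X$ there is a
subspace $F^\perp$ of finite codimension such that $\|f\|\le2\|f+z\|$
for all $f\in F$ and $z\in F^\perp$ \cite[Lemma~10.39]{GP}.
\item\label{F2} If $x$ is hypercyclic for $T$, then so is $P(T)x$ for
every nonzero polynomial $P$ \cite[Theorem~2.55]{GP}.
\item\label{F3} Let $(g_j)$ be bounded in $\ell_p$ and tend to $0$
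coordinatewise. Then $\|f+g_j\|^p-\|g_j\|^p\to\|f\|^p$ for every
$f\in\ell_p$. Moreover, along a subsequence,
$\sum_j\|g_j-g_j'\|<\infty$ for some vectors $g_j'$ with successive
finite supports.
\end{enumerate}

\section{Construction of Common Subspaces}\label{sec:constr}

\subsection{Adapted subspaces}

We say that a subspace $M$ is \emph{adapted} to $(T,V)$ if there is
$r\ge1$ with the following property. Given a subspace $M'\subset M$,
vectors $v_0,\dots,v_m\in X$, $\eps>0$ and $k\in\N$, there are vectors
$z_0,\dots,z_m$ with $\|z_j-v_j\|<\eps$, a subspace $Z\subset M'$ and an
integer $l\ge k$ such that every $y\in B_Z$ admits $N\in[k,l]$ with
\begin{equation}\label{eq:adapted}
\varphi_N\bigl(\{n:\ T^nz_0\in V,\ \ \|T^nz_j\|<\eps\ \ (1\le j\le m),
\ \ \|T^ny\|\le r\}\bigr)>\frac1r .
\end{equation}

The next proposition perturbs a basic sequence, as in
\cite{Mon,LM,BM}. The idea of interrupting the construction in order to
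destroy lower density comes from \cite{AABF}.

\begin{proposition}\label{prop:constr}
Let $\TT$ be a countable family of operators on $X$. Suppose that some
subspace $M$ is adapted to $(T,V)$ for all $T\in\TT$ and $V\in\VV$. Then
$\TT$ has a common $\varphi$-hypercyclic subspace in which no vector is
frequently hypercyclic for any member of $\TT$.
\end{proposition}

\begin{proof}
Taking $m=0$ in \eqref{eq:adapted} shows that each $T\in\TT$ is
topologically transitive, and hence hypercyclic. Fix a unit vector $v$.
A \emph{task} is either a triple $(q,T,V)\in\N\times\TT\times\VV$ or an
operator $T\in\TT$. List the tasks so that each occurs infinitely often
and so that $q\le s$ whenever the $s$th task is $(q,T,V)$. Let $T_s$ be
the operator in the $s$th task.

\smallskip
\noindent\emph{Step 1: The recursion.}
Put $Z_0:=M$. Stage $s\ge1$ produces a unit vector $g_s$, vectors
$f_{s,1},\dots,f_{s,s}$, an integer $l_s\ge s$ and a subspace $Z_s$.
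Choose a unit vector $g_s\in Z_{s-1}$ and set
\[
f_{s-1,s}:=g_s,\qquad Z_s':=Z_{s-1}\cap\spn\{g_1,\dots,g_s\}^\perp .
\]
Choose $\eps_s>0$ such that
\begin{equation}\label{eq:eps}
4s\,\eps_s\max\bigl(\{1\}\cup\{\|T_t^n\|:t<s,\ n\le l_t\}\bigr)
\le2^{-s-1}.
\end{equation}
For both kinds of task we shall have $Z_s\subset Z_s'$ and
$\|f_{s,j}-f_{s-1,j}\|<\eps_s$ for $j\le s$.

If the task is $(q,T,V)$, apply adaptedness with $M'=Z_s'$,
$\eps=\eps_s$ and $k=s$. Take $v_0=f_{s-1,q}$, and let the other vectors
$f_{s-1,j}$ serve as $v_1,\dots,v_{s-1}$. The resulting vectors,
subspace and integer are $f_{s,j}$, $Z_s$ and $l_s$.

If the task is $T$, Lemma~\ref{lem:annulus} gives $f_{s,j}$ and
$l_s\ge s$ such that
\begin{equation}\label{eq:avoid}
\dd_{l_s}\Bigl(\Bigl\{n:\tfrac12\le\Bigl\|T^n\sum_{j\le s}c_jf_{s,j}
\Bigr\|\le2\Bigr\}\Bigr)<\eps_s
\qquad\text{whenever }\max_{j\le s}|c_j|=1.
\end{equation}
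Let $F_s$ be spanned by $v$ and the vectors $T^nf_{s,j}$ with $n\le l_s$
and $j\le s$. Put
$Z_s:=\{z\in Z_s':T^nz\in F_s^\perp\text{ for all }n\le l_s\}$.

\smallskip
\noindent\emph{Step 2: The embedding.}
By \ref{F1}, $(g_j)$ is a basic sequence with constant at most $2$. Let
$E$ be its closed span. If $y=\sum_jc_jg_j\in E$, then $|c_j|\le4\|y\|$,
and the tails $y_s:=\sum_{j>s}c_jg_j\in Z_s$ tend to $0$. Define
$J_s\colon E\to X$ by
\[
J_sy:=\sum_{j\le s}c_jf_{s,j}+y_s .
\]
Then $J_0$ is the inclusion and $\|J_s-J_{s-1}\|\le4s\eps_s$. By
\eqref{eq:eps}, $(J_s)$ converges to an operator $J$ with
$\|J-J_0\|\le1/2$, and
\begin{equation}\label{eq:error}
\|T_s^n(J-J_s)\|\le2^{-s}\qquad(n\le l_s).
\end{equation}
In particular, $J(E)$ is a subspace.

\smallskip
\noindent\emph{Step 3: Nonzero vectors of $J(E)$ are
$\varphi$-hypercyclic.}
Let $y\in E\setminus\{0\}$. After scaling, $c_q=1$ for some $q$. Fix
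$T\in\TT$ and $V\in\VV$, with the corresponding constant $r$, and let
$s$ be a stage with task $(q,T,V)$. Apply \eqref{eq:adapted} to
$y_s/\|y_s\|$, or to $0$ if $y_s=0$. Together with \eqref{eq:error},
this gives $N\in[s,l_s]$ and a set $A\subset[0,N]$ with
$\varphi_N(A)>1/r$ such that, for $n\in A$,
\[
T^nf_{s,q}\in V\quad\text{and}\quad
\|T^nJy-T^nf_{s,q}\|\le4s\eps_s\|y\|+r\|y_s\|+2^{-s}\|y\|.
\]
The right-hand side tends to $0$ as $s\to\infty$. Hence
$\Ret_T(Jy,2V)$ is large.

\smallskip
\noindent\emph{Step 4: No vector of $J(E)$ is frequently hypercyclic.}
Now scale $y\neq0$ so that $\max_j|c_j|=1$, and let $s$ be a
sufficiently late stage with task $T$. If $n\le l_s$ and
$\|T^nJy-v\|<1/8$, then $\|T^nJ_sy-v\|<1/4$ by \eqref{eq:error}. Since
$T^ny_s\in F_s^\perp$, it follows that
\[
\Bigl\|T^n\sum_{j\le s}c_jf_{s,j}-v\Bigr\|<\frac12 .
\]
Thus \eqref{eq:avoid} gives
$\dd_{l_s}\bigl(\Ret_T(Jy,B(v,1/8))\bigr)<\eps_s$, and this return set
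has lower density zero.
\end{proof}

\subsection{Obtaining adaptedness from one orbit}

We say that a subspace $M$ \emph{controls} $(T,x,V)$ if there is $r\ge1$
with the following property. Given a subspace $M'\subset M$, $R\ge r$ and
$k\in\N$, there are a subspace $Z\subset M'$ and $l\ge k$ such that
every $y\in B_Z$ admits $N\in[k,l]$ with
\begin{equation}\label{eq:control}
\varphi_N\bigl(\{n\in\Ret_T(x,V):\|T^ny\|\le r\}\bigr)
>\frac2r+\varphi_N\bigl(\{n:r<\|T^nx\|\le R\}\bigr).
\end{equation}
The last term is what allows us to treat arbitrary operators in case
(U).

\begin{lemma}\label{lem:control}
Suppose that $M$ controls $(T,x,V)$, where $V=B(v,\rho)$. Assume either
that $T$ has dense null orbits, or that we are in case \textup{(U)} and
$x$ is hypercyclic for $T$. Then $M$ is adapted to $(T,2V)$.
\end{lemma}

\begin{proof}
We keep the constant $r$. Let $M'$, $v_0,\dots,v_m$, $\eps$ and $k$ be
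given. We are free to increase $k$.

Under the first assumption, choose $z_j\in B(v_j,\eps)$ so that the
orbits of $z_0-x,z_1,\dots,z_m$ tend to $0$. Outside a finite set $F$ of
times, these orbits have norm less than $\min(\eps,\rho)$. Increase $k$
so that $\varphi_N(F)\le1/r$ for $N\ge k$. Then \eqref{eq:control}, with
$R=r$, gives \eqref{eq:adapted} for $2V$.

Under the second assumption, choose integers $b_0,\dots,b_m\geq 0$ with
\[
\|x+T^{b_0}x-v_0\|<\eps,\qquad\|T^{b_j}x-v_j\|<\eps\quad(1\le j\le m),
\]
and then $t>0$ with $tr\max_j\|T^{b_j}\|<\min(\eps,\rho)$. Since $tx$ is
hypercyclic, there is $b$ such that $z:=tT^bx$ is close enough to $x$
for the vectors
\[
z_0:=x+T^{b_0}z,\qquad z_j:=T^{b_j}z\quad(1\le j\le m)
\]
to satisfy $\|z_j-v_j\|<\eps$ for $0\le j\le m$. Put
$R:=\max\{r,\|T^b\|(\|v\|+\rho)\}$ and $D:=\{n:r<\|T^nx\|\le R\}$.

Let $n\in\Ret_T(x,V)$. Then $\|T^{n+b}x\|\le R$. If moreover
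$n+b\notin D$, then $\|T^nz\|\le tr$, so that $T^nz_0\in2V$ and
$\|T^nz_j\|<\eps$ for $j\ge1$. The remaining times satisfy
\[
\dd_N(\{n:n+b\in D\})\le\dd_N(D)+\frac b{N+1}.
\]
Hence, if $k\ge br$, \eqref{eq:control} again gives \eqref{eq:adapted}
for $2V$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lp}}\label{sec:lp}

We prove both versions together. Thus the subspaces in \ref{it:i} and
\ref{it:ii} are $\varphi$-hypercyclic and the subset in \ref{it:iii} is
large. In case (H), each $T\in\TT$ is mixing or has dense null orbits.
The implication \ref{it:ii}$\Rightarrow$\ref{it:i} is trivial.

\subsection{Sufficiency of condition \ref{it:iii}}\label{sub:suff}

Let $x$ and $\bu$ be as in \ref{it:iii}, and write
$a_n(T):=a_n(T,\bu)$. Keeping these numbers fixed, we pass to a
subsequence of $\bu$ such that the spaces
$M_J:=\overline{\spn}\{u_j:j\ge J\}$ satisfy
\begin{equation}\label{eq:tailnorm}
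\lim_{J\to\infty}\|T^n|_{M_J}\|\le a_n(T)\qquad(T\in\TT,\ n\ge0).
\end{equation}
For $p=1$, this follows from the triangle inequality. For $p>1$, the
sequence $(T^nu_j)_j$ is weakly null. By \ref{F3} and a diagonal
argument, we may assume that for each $T$ and $n$ there are disjointly
supported vectors $g_j'$ with $\sum_j\|T^nu_j-g_j'\|<\infty$. Then
\[
\|T^n|_{M_J}\|\le\sup_{j\ge J}\|g_j'\|+\sum_{j\ge J}\|T^nu_j-g_j'\|,
\]
which gives \eqref{eq:tailnorm}.

Fix $T\in\TT$ and $V\in\VV$. We show that $M_1$ controls $(T,x,V)$.
There are $C>0$ and a large set $A\subset\Ret_T(x,V)$ on which
$a_n(T)\le C$. Choose $\delta>0$ and $N_s\to\infty$ with
$\varphi_{N_s}(A)>3\delta$. After passing to a subsequence, the limit
\[
\gamma(R):=\lim_s\varphi_{N_s}(\{n:\|T^nx\|\le R\})
\]
exists for every $R\in\N$. The function $\gamma$ is nondecreasing and
bounded, so there is an integer $r\ge\max(C+1,1/\delta)$ with
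$\gamma(r)>\sup\gamma-\delta$.

Given $M'\subset M_1$, $R\ge r$ and $k$, take $N=N_s\ge k$ such that
$\varphi_N(\{n:r<\|T^nx\|\le R\})<\delta$. By \eqref{eq:tailnorm}, there
is $J$ such that $\|T^n|_{M_J}\|\le r$ for all $n\in A\cap[0,N]$. Then
\eqref{eq:control} holds with $Z=M'\cap M_J$ and $l=N$.

The vector $x$ is hypercyclic for $T$ by \ref{it:iii}. Hence
Lemma~\ref{lem:control} shows that $M_1$ is adapted to $(T,2V)$, except
possibly when we are in case (H) and $T$ is mixing. In that situation,
for every sufficiently large $N\in A$ there are $z_j\in B(v_j,\eps)$
with $T^Nz_0\in2V$ and $\|T^Nz_j\|<\eps$ for $j\ge1$. So
\eqref{eq:adapted} holds directly, with $r=C+2$, $l=N$ and
$Z=M'\cap M_J$ for large $J$. Proposition~\ref{prop:constr} now gives
\ref{it:ii}.

\begin{remark}\label{rem:x}
If every $T\in\TT$ has dense null orbits, this argument allows $x$ to
depend on $(T,V)\in\TT\times\VV$, and it does not require $x$ to be
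hypercyclic.
\end{remark}

\subsection{Visits at times of bounded growth}

Assume \ref{it:i}, and let $M$ be a common $\varphi$-hypercyclic
subspace. Enumerate the operators $T^n$, $T\in\TT$, $n\ge0$, as
$S_1,S_2,\dots$. Since $M$ is infinite-dimensional, it contains unit
vectors $u_j$ such that the first $j$ coordinates of
$S_1u_j,\dots,S_ju_j$ vanish. Pass to a subsequence such that all the
limits $\lim_j\|T^nu_j\|$ exist and $\sum_j\|u_j-u_j'\|<1/2$ for some
block sequence $\bu'=(u_j')$. Then $(u_j)$ is equivalent to the unit
vector basis of $\ell_p$, and $\lim_j\|T^nu_j\|=a_n(T,\bu')$. We shall
prove \ref{it:iii} for $\bu'$.

Fix $T\in\TT$ and $V=B(v,\rho)\in\VV$. Write
\[
a_n:=a_n(T,\bu'),\qquad G(C):=\{n:a_n\le C\}.
\]

\begin{proposition}\label{prop:local}
There are $C,\delta>0$, a vector $h\in M\setminus\{0\}$, vectors
$h_s\to h$ and integers $N_s\to\infty$ such that
\begin{equation}\label{eq:local}
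\varphi_{N_s}\bigl(\Ret_T(h_s,V)\cap G(C)\bigr)>\delta
\qquad\text{for all }s.
\end{equation}
\end{proposition}

Assuming the contrary, we shall build a nonzero vector of $M$ that is
not $\varphi$-hypercyclic. It is the sum of a series whose terms are
very small but whose tails decrease slowly. The small terms create few
visits at times when $a_n$ is bounded, and the tails destroy the visits
at the other times.

\begin{proof}
For $q\ge1$ and $h\in\ell_p$, let $\eps_q(h)$ be the supremum of the
numbers $\eps\in(0,1]$ for which there is $k$ such that
\[
\varphi_N\bigl(\Ret_T(h',V)\cap G(2^q\rho)\bigr)\le\frac1q
\qquad\text{for all }N\ge k\text{ and }h'\in B(h,\eps).
\]
Put $\eps_q(h):=0$ if there is no such $\eps$. Each function $\eps_q$ is
$1$-Lipschitz. If some $\eps_q$ vanishes at a point of
$M\setminus\{0\}$, the proposition holds. Suppose therefore that all
these functions are positive on $M\setminus\{0\}$.

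For $h\in M$ and $t>0$, define
\[
Q(h,t):=\bigl\{n:\|T^nh-v\|^p+t\,a_n^p\le(\rho/2)^p\bigr\}.
\]
Here $h$ will be a partial sum of the series, and $t$ the sum of the
$p$th powers of the coefficients still to come. Observe that
\begin{equation}\label{eq:Q}
Q(h,t)\subset\Ret_T(h,V)\cap G(2^q\rho)\qquad\text{if }t\ge2^{-q}.
\end{equation}
We start from $(h,t)=(u_1,1)$ and modify this pair in rounds. Round
$q\ge1$ reduces $t$ from $2^{-q+1}$ to $2^{-q}$ by a succession of
moves.

\smallskip
\noindent\emph{Step 1: One move in round $q$.}
Given $(h,t)$ with $h\in M\setminus\{0\}$ and $t>2^{-q}$, set
\[
\sigma:=\min\bigl\{t-2^{-q},(\eps_q(h)/2)^p\bigr\},\qquad
h':=h+\sigma^{1/p}u_j,\qquad t':=t-\sigma,
\]
where $j$ exceeds all the indices used so far. We claim that, for $j$
sufficiently large,
\begin{equation}\label{eq:move}
\varphi_N(Q(h',t'))\le\max\{\varphi_N(Q(h,t)),1/q\}
\qquad\text{for every }N\ge0.
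\end{equation}
Since $\|h'-h\|\le\eps_q(h)/2$, the definition of $\eps_q$ and
\eqref{eq:Q} give an integer $k$, independent of $j$, such that
$\varphi_N(Q(h',t'))\le1/q$ for $N\ge k$. On the other hand, \ref{F3}
gives, for each $n$,
\[
\lim_{j\to\infty}\bigl(\|T^nh'-v\|^p+t'a_n^p\bigr)
=\|T^nh-v\|^p+t\,a_n^p .
\]
Thus $Q(h',t')\cap[0,k]\subset Q(h,t)$ for large $j$, which proves
\eqref{eq:move} for $N<k$. We fix such a $j$ and replace $(h,t)$ by
$(h',t')$.

\smallskip
\noindent\emph{Step 2: Every round ends.}
The numbers $\sigma$ used in any succession of moves have sum at most
$1$, and $(u_j)$ is equivalent to the unit vector basis of $\ell_p$.
Hence, along an infinite succession of moves, the vectors $h$ converge
in $M$. These vectors and their limit are nonzero, because the
coefficient of $u_1$ is $1$.

If round $q$ had infinitely many moves, we would have
$\sigma=(\eps_q(h)/2)^p$ at each of them. Since $\sigma\to0$, the
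continuous function $\eps_q$ would vanish at the limit, contrary to our
assumption.

\smallskip
\noindent\emph{Step 3: The contradiction.}
Let $h^{(q)}$ be the vector at the end of round $q$. Put
$Q_q:=Q(h^{(q)},2^{-q})$ and $y:=\lim_qh^{(q)}\in M\setminus\{0\}$. If
$\|T^ny-v\|<\rho/2$, then $n\in Q_{q'}$ for all large $q'$. Therefore
\eqref{eq:move} yields, for all $q$ and $N$,
\[
\varphi_N\bigl(\Ret_T(y,B(v,\rho/2))\bigr)
\le\liminf_{q'\to\infty}\varphi_N(Q_{q'})
\le\max\{\varphi_N(Q_q),1/q\}.
\]
Since $\eps_q(h^{(q)})>0$, \eqref{eq:Q} shows that
$\varphi_N(Q_q)\le1/q$ for large $N$. As $q$ is arbitrary,
$\Ret_T(y,B(v,\rho/2))$ is not large. This contradicts the choice of
$M$.
\end{proof}

\subsection{Necessity of condition \ref{it:iii}}

Keep the notation of Proposition~\ref{prop:local}. We show that there is
$C'>0$ such that the open sets
\[
O_k:=\bigl\{z\in\ell_p:\varphi_N\bigl(\Ret_T(z,2V)\cap G(C')\bigr)
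>\delta/2\text{ for some }N\ge k\bigr\},\qquad k\in\N,
\]
are dense. There are three situations.

\smallskip
\noindent\emph{Case \textup{(H)}, with $T$ mixing.}
By \eqref{eq:local}, $G(C)$ is infinite and $\delta<1$. Hence $C'=C$
works.

\smallskip
\noindent\emph{Case \textup{(H)}, with dense null orbits.}
Take $C'=C$. If $T^nw\to0$, there is a finite set $F$ such that
$\Ret_T(h_s,V)\setminus F\subset\Ret_T(h_s+w,2V)$ for every $s$. Thus
$h_s+w\in O_k$ for large $s$, and $h+w\in\overline{O_k}$. These vectors
$h+w$ are dense.

\smallskip
\noindent\emph{Case \textup{(U)}.}
We transport the visits along the orbit of $h$, as in the residuality
argument of Bayart and Ruzsa \cite{BR}. The difficulty is to keep $C'$
independent of the point of the orbit. After passing to a subsequence,
the limit $\gamma(R):=\lim_s\dd_{N_s}(G(R))$ exists for every $R\in\N$.
Choose an integer $C'\ge C$ with $\gamma(C')>\sup\gamma-\delta/4$.

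Fix $b\ge0$ and an integer $R\ge C'\max(1,\|T^b\|)$. Since
$a_{n+b}\le\|T^b\|a_n$, the set $H:=\{n:n+b\in G(R)\}$ contains $G(C')$.
Consequently,
\[
\lim_s\dd_{N_s}(H\setminus G(C'))=\gamma(R)-\gamma(C')<\delta/4.
\]
The set $A_s:=\{n:n+b\in\Ret_T(h_s,V)\cap G(C)\}$ is contained in
$H\cap\Ret_T(T^bh_s,V)$, and \eqref{eq:local} gives
$\dd_{N_s}(A_s)>\delta-b/(N_s+1)$. Hence $T^bh_s\in O_k$ for large $s$,
and $T^bh\in\overline{O_k}$. The orbit of $h$ is dense because
$h\in M\setminus\{0\}$. So $O_k$ is dense.

\smallskip
By Baire's theorem, some vector $x$ belongs to all the sets $O_k$
associated with all $T\in\TT$ and $V\in\VV$. This vector and $\bu'$
satisfy \ref{it:iii}. Theorem~\ref{thm:lp} is proved.\qed

\section{Proof of Theorem~\ref{thm:banach}}\label{sec:banach}

We use case (H) for (a) and case (U) for (b). The condition on $M$ says
that each orbit $(T^ny)$, with $y\in M$ and $T\in\TT$, is bounded on a
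large set. It is necessary, because a common $\varphi$-hypercyclic
subspace satisfies it. Suppose now that $M$ is given.

\smallskip
\noindent\emph{Step 1: Choice of an orbit.}
For $T\in\TT$ and $V\in\VV$, we find $x=x_{T,V}$ such that
\begin{equation}\label{eq:orbit}
\text{for every $y\in M$, the sequence $(T^ny)$ is bounded on a large
subset of $\Ret_T(x,V)$.}
\end{equation}
If $T$ is chaotic with dense null orbits, take a periodic point $x\in V$
and apply Lemma~\ref{lem:multiples} to $c_n=\|T^ny\|$.

Otherwise, we are in case (U) and $T$ has an ergodic measure $\mu$ with
full support. The sets $W_L:=\bigcup_{j\le L}T^{-j}(V)$ satisfy
$\mu(W_L)\to1$. By Birkhoff's ergodic theorem, there is a hypercyclic
vector $x$ such that $\Ret_T(x,W_L)$ has density $\mu(W_L)$ for every
$L$. Let $(T^ny)$ be bounded on a set $A$ of positive upper density. For
$L$ sufficiently large, $A\cap\Ret_T(x,W_L)$ has positive upper density.
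Hence so does $(A+j)\cap\Ret_T(x,V)$ for some $j\le L$, and $(T^ny)$ is
bounded on this set.

\smallskip
\noindent\emph{Step 2: Diagonalization.}
Enumerate $\TT\times\VV$ as $(T_i,V_i)_{i\ge1}$. Property
\eqref{eq:orbit} passes to subspaces of $M$. Repeated use of
Lemma~\ref{lem:uniform} therefore gives subspaces
$M\supset M_1\supset M_2\supset\cdots$ such that $M_i$ controls
$(T_i,x_{T_i,V_i},V_i)$. By Lemma~\ref{lem:control}, $M_i$ is adapted to
$(T_i,2V_i)$.

Choose linearly independent vectors $g_i\in M_i$, and let $M_\infty$ be
their closed span. Since
$M_\infty\subset M_i+\spn\{g_1,\dots,g_{i-1}\}$, every subspace of
$M_\infty$ has infinite-dimensional intersection with $M_i$. Thus
$M_\infty$ is adapted to $(T_i,2V_i)$ for every $i$, and
Proposition~\ref{prop:constr} completes the proof.\qed

\section{Proofs of Theorems~\ref{thm:shifts} and~\ref{thm:pairs}}
\label{sec:shifts}

\subsection{Proof of Theorem~\ref{thm:shifts}}

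\noindent\emph{Step 1: Reduction to canonical vectors.}
Suppose that the shifts have a common $\varphi$-hypercyclic subspace,
and let $x$ and $\bu$ be given by Theorem~\ref{thm:lp}. We show that
$\bu$ can be replaced by a sequence $(e_{k_j})$.

Consider the points $\beta(k):=(\|B_\bw^ne_k\|)_{\bw,n}$ of the compact
metrizable space
\[
\Omega:=\prod_{\bw\in\mathcal W,\ n\ge0}[0,\|\bw\|_\infty^n].
\]
Let $\nu_j$ be the image under $k\mapsto\beta(k)$ of the probability
distribution $(|u_j(k)|^p)_k$. Then
$\|B_\bw^nu_j\|^p=\int\beta_{\bw,n}^p\,d\nu_j(\beta)$. Let $\nu$ be a
weak$^*$ cluster point of $(\nu_j)$. It is carried by the set of cluster
points of $(\beta(k))_k$, and
\[
\int\beta_{\bw,n}^p\,d\nu(\beta)\le a_n(B_\bw,\bu)^p .
\]

Fix $\bw\in\mathcal W$ and $V\in\VV$. Choose
$A\subset\Ret_{B_\bw}(x,V)$, $C,\delta>0$ and $N_s\to\infty$ such that
$a_n(B_\bw,\bu)\le C$ on $A$ and $\varphi_{N_s}(A)>\delta$. By Fatou's
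lemma,
\[
\liminf_s\sum_{n\in A}\varphi_{N_s}(\{n\})\,\beta_{\bw,n}^p<\infty
\qquad\text{for $\nu$-almost every }\beta.
\]
For such a $\beta$, Markov's inequality gives $C'$ such that
$\varphi_{N_s}(\{n\in A:\beta_{\bw,n}\le C'\})>\delta/2$ for infinitely
many $s$. There are only countably many pairs $(\bw,V)$, so one cluster
point $\beta=\lim_j\beta(k_j)$ works for all of them. With
$\kappa=(k_j)$ we have $a_n(\bw,\kappa)=\beta_{\bw,n}$. Hence
\ref{it:iii} holds for $x$ and $(e_{k_j})$.

\smallskip
\noindent\emph{Step 2: Necessity.}
For (a), apply Step~1 with $V=B(e_q,1/2)$. There is an infinite set on
which $a_n(\bw,\kappa)$ is bounded and
$|\omega_{q+1}\cdots\omega_{q+n}\,x_{n+q}|>1/2$. Since $x_{n+q}\to0$,
the products $|\omega_1\cdots\omega_{n+q}|$ are unbounded on this set.
For (b), we only need to add that
$\sum_n|\omega_1\cdots\omega_n|^{-p}<\infty$ for every $\UU$-frequently
hypercyclic shift on $\ell_p$ \cite[Theorem~4]{BR}.

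\smallskip
\noindent\emph{Step 3: Sufficiency.}
By Remark~\ref{rem:x}, it suffices to find, for each $\bw$ and
$V\in\VV$, a vector $x$ such that $a_n(\bw,\kappa)$ is bounded on a
large subset of $\Ret_{B_\bw}(x,V)$. In (b), convergence of the series
makes $B_\bw$ chaotic \cite[Section~4.1]{GP}. We take a periodic point
$x\in V$ and apply Lemma~\ref{lem:multiples}.

In (a), choose $v\in V$ supported in some interval $[0,q]$. Put
$K:=\max(1,\|\bw\|_\infty)$, and define $S$ on finitely supported
vectors by $Se_k:=\omega_{k+1}^{-1}e_{k+1}$. Then
\[
\|S^nv\|\le K^q\|v\|\,|\omega_1\cdots\omega_{n+q}|^{-1}.
\]
By hypothesis, there is a sequence $(n_s)$ along which
$a_n(\bw,\kappa)$ is bounded and such that $n_{s+1}>n_s+q$ and
$K^{n_s}\|S^{n_{s+1}}v\|\le2^{-s}$. The vector $x:=\sum_sS^{n_s}v$
satisfies $B_\bw^{n_s}x\to v$, as required.\qed

\subsection{Proof of Theorem~\ref{thm:pairs}}

\noindent\emph{Step 1: Pairs of weights associated with words.}
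We describe a pair $(\bw,\bw')\in\Xi$ by the sequence of its letters
$(\omega_k,\omega_k')$, using only
\[
\mathsf P:=(\tfrac12,4),\qquad\mathsf Q:=(4,\tfrac12),\qquad
\mathsf R:=(4,4).
\]
Write $Y(L_1,L_2,L_3,\dots):=\mathsf P^{L_1}\mathsf Q^{L_2}
\mathsf P^{L_3}\cdots$ for the word with alternating runs of the
indicated lengths. Let $m_s\to\infty$, and let $Y_s$ be a finite,
possibly empty, word of this form with length $|Y_s|\le m_s$. We form
$(\bw,\bw')$ by concatenating blocks. The $s$th block consists of
$3m_s-|Y_s|$ letters $\mathsf R$, followed by $Y_s$ written backwards.

At least two thirds of the letters in any initial segment are
$\mathsf R$. Hence $\omega_1\cdots\omega_n\ge2^n$ and
$\omega_1'\cdots\omega_n'\ge2^n$, so both shifts satisfy the Frequent
Hypercyclicity Criterion.

A \emph{limit word} is a letterwise limit of the words obtained by
reading $(\bw,\bw')$ backwards from positions $k_j\to\infty$. For the
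corresponding $\kappa=(k_j)$, write $a_n(\bw,\kappa)=2^{\sigma_n}$ and
$a_n(\bw',\kappa)=2^{\sigma_n'}$. The letters $\mathsf P$, $\mathsf Q$
and $\mathsf R$ change $(\sigma_n,\sigma_n')$ by $(-1,2)$, $(2,-1)$ and
$(2,2)$, respectively. Passing to a subsequence of an arbitrary $\kappa$
does not increase the numbers $a_n$. Theorem~\ref{thm:shifts} therefore
gives the following criterion:
\begin{quote}
The two shifts have a common $\varphi$-hypercyclic subspace if and only
if, for some limit word, each of $(\sigma_n)$ and $(\sigma_n')$ is
bounded above on a large set.
\end{quote}

An eventually constant limit word fails this test, since one of the two
sequences tends to $+\infty$. Consider any other limit word. The runs of
$\mathsf R$ separating the words $Y_s$ have lengths tending to infinity,
so $\mathsf R$ can occur only in an initial run. The rest consists of
alternating finite runs of $\mathsf P$ and $\mathsf Q$. After discarding
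the first of these, any two consecutive runs are consecutive complete
runs of a single word $Y_s$.

\smallskip
\noindent\emph{Step 2: Proof of \textup{(a)}.}
Take $Y_s:=Y(2,4,\dots,2^s)$ and $m_s:=2^{s+1}$. Each weight sequence
contains arbitrarily long runs of the value $1/2$. By
Theorem~\ref{thm:shifts}(b), each shift has a $\UU$-frequently
hypercyclic subspace. For the limit word $Y(2,4,8,\dots)$, we have
$\sigma_n=-2$ at the end of every run of $\mathsf P$ and $\sigma_n'=0$
at the end of every run of $\mathsf Q$. So there is a common hypercyclic
subspace.

In any limit word that is not eventually constant, each sufficiently
late run is twice as long as the preceding one. Hence $\sigma_n$ has the
same value $c$ at the ends $n_1<n_2<\cdots$ of all sufficiently late
runs of $\mathsf P$, and
\[
\sigma_n\ge c+\min_i|n-n_i|\qquad(n\ge n_1).
\]
Since $(n_i)$ grows geometrically, every set $\{n:\sigma_n\le C\}$ has
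density zero. So there is no common $\UU$-frequently hypercyclic
subspace.

\smallskip
\noindent\emph{Step 3: Proof of \textup{(b)}.}
By Theorem~\ref{thm:shifts}, both sets are projections of Borel sets,
and hence analytic. The set of trees on $\N$ with an infinite branch is
complete analytic \cite[Theorem~27.1]{Kec}. We reduce it continuously to
both sets at once.

Enumerate the nonempty finite sequences of positive integers as
$t_1,t_2,\dots$, listing each sequence after its proper initial
segments. Put $L(t_s):=10^s$ and $m_s:=10^{s+1}$. Given a tree
$\mathcal S$, let
\[
Y_s:=Y\bigl(L(t_s|1),L(t_s|2),\dots,L(t_s)\bigr)
\quad\text{if }t_s\in\mathcal S,
\]
and let $Y_s$ be empty otherwise. Here $t|i$ is the initial segment of
$t$ of length $i$. The $s$th block has fixed length and depends only on
whether $t_s\in\mathcal S$. Thus $(\bw,\bw')$ depends continuously on
$\mathcal S$.

If $\mathcal S$ has an infinite branch $\alpha$, then
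$Y(L(\alpha|1),L(\alpha|2),\dots)$ is a limit word. In it, a run of
length $L$ is preceded by at most $L/9$ letters. Hence $\sigma_n\le0$ on
the second half of each run of $\mathsf P$, and $\sigma_n'\le0$ on the
second half of each run of $\mathsf Q$. Both sets have positive upper
density, so the shifts have a common $\UU$-frequently hypercyclic
subspace.

Conversely, suppose that they have a common hypercyclic subspace. Then
some limit word is not eventually constant. By Step~1 and the
injectivity of $L$, its run lengths are eventually
$L(\tau_1),L(\tau_2),\dots$, where $\tau_i\in\mathcal S$ and
$\tau_{i+1}$ extends $\tau_i$ by one term. So $\mathcal S$ has an
infinite branch.\qed

\section{Technical Lemmas}\label{sec:tech}

The first lemma was used to exclude frequently hypercyclic vectors. The
constant $c$ in its proof is a version of the parameter $c(T)$
introduced by Grivaux and Matheron \cite{GM}.

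\begin{lemma}\label{lem:annulus}
Let $T$ be hypercyclic, and let $v_1,\dots,v_m\in X$, $\eps>0$ and
$k\in\N$. There are $z_j\in B(v_j,\eps)$ and $N\ge k$ such that
\[
\dd_N\Bigl(\Bigl\{n:\tfrac12\le\Bigl\|T^n\sum_{j\le m}c_jz_j\Bigr\|\le2
\Bigr\}\Bigr)<\eps\qquad\text{whenever }\max_j|c_j|=1.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of real numbers $\gamma$ with the following
property: for every nonempty open set $U$, every $\eta>0$ and every
$k'$, there are $z\in U$ and $N\ge k'$ such that
$\dd_N(\{n:\|T^nz\|<\eta\})>\gamma$. Then $\Gamma$ is an interval
containing all negative numbers. Put $c:=\sup\Gamma\in[0,1]$.

We claim that every hypercyclic vector $h$ has a neighborhood $O_h$ and
an integer $k_h$ such that
\begin{equation}\label{eq:upper}
\dd_N(\{n:\|T^nh'\|\le2\})\le c+\eps/3\qquad(h'\in O_h,\ N\ge k_h).
\end{equation}
Otherwise, this inequality fails for some $h_s\to h$ and
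$N_s\to\infty$. Given $U$ and $\eta$, choose $0<t<\eta/2$ and $b$ with
$tT^bh\in U$. For large $s$, the vector $z:=tT^bh_s$ lies in $U$ and
satisfies
\[
\dd_{N_s}(\{n:\|T^nz\|<\eta\})>c+\frac\eps3-\frac b{N_s+1}>c+\frac\eps4 .
\]
Thus $c+\eps/4\in\Gamma$, which is impossible.

Choose a hypercyclic vector $x$ and integers $b_1<\dots<b_m$ with
$T^{b_j}x\in B(v_j,\eps)$. By \ref{F2}, the compact set
$\{\sum_jc_jT^{b_j}x:\max_j|c_j|=1\}$ consists of hypercyclic vectors.
Cover it by finitely many open sets $O_h$. We obtain $k'\ge k$ and an
open neighborhood $U$ of $x$ such that, for every $z\in U$, the vectors
$z_j:=T^{b_j}z$ lie in $B(v_j,\eps)$, and the inequality in
\eqref{eq:upper} holds for all $N\ge k'$ and all $h'=\sum_jc_jz_j$ with
$\max_j|c_j|=1$.

Take $\eta>0$ with $\eta\sum_j\|T^{b_j}\|<1/2$. Since
$c-\eps/3\in\Gamma$, there are $z\in U$ and $N\ge k'$ such that
$\dd_N(\{n:\|T^nz\|<\eta\})>c-\eps/3$. Every $h'$ as above then
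satisfies $\dd_N(\{n:\|T^nh'\|<1/2\})>c-\eps/3$. Subtracting this from
\eqref{eq:upper} proves the lemma.
\end{proof}

The second lemma turns a condition on individual orbits into a uniform
one. Its gliding hump argument is modeled on that of Menet
\cite[Section~2]{MenHer}. Here the ranges of times handled by successive
humps overlap, which allows us to absorb the last term of
\eqref{eq:control}.

\begin{lemma}\label{lem:uniform}
Let $M$ be a subspace such that, for every $y\in M$, the sequence
$(T^ny)$ is bounded on a large subset of $A:=\Ret_T(x,V)$. Then some
subspace of $M$ controls $(T,x,V)$.
\end{lemma}

\begin{proof}
Suppose not. Put $M_0:=M$ and $R_0:=1$. Given $M_{j-1}$ and $R_{j-1}$,
set $r_j:=\max(4^j,R_{j-1})$. Since $M_{j-1}$ does not control
$(T,x,V)$ with the constant $r_j$, there are a subspace
$M_j\subset M_{j-1}$, a number $R_j\ge r_j$ and an integer $k_j$ with
the following property. For every subspace $Z\subset M_j$ and every
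$l\ge k_j$, some $y\in B_Z$ satisfies
\begin{equation}\label{eq:bad}
\varphi_N(\{n\in A:\|T^ny\|\le r_j\})\le\frac2{r_j}+\varphi_N(D_j)
\qquad(k_j\le N\le l),
\end{equation}
where $D_j:=\{n:r_j<\|T^nx\|\le R_j\}$. We may take $(k_j)$ strictly
increasing. The sets $D_j$ are pairwise disjoint.

Choose vectors $y_j$ recursively. Given $y_1,\dots,y_{j-1}$, let
\[
F_i:=\spn\{T^ny_t:t\le i,\ n\le k_{2i+2}\}\qquad(i<j).
\]
Take for $y_j$ a vector satisfying \eqref{eq:bad} with $l=k_{2j}$ and
\[
Z:=\{z\in M_j:T^nz\in F_i^\perp\text{ for all }i<j\text{ and }
n\le k_{2i+2}\}.
\]
Put $y:=\sum_j2^{-j}y_j\in M$, and let $h_j$ be the $j$th partial sum,
with $h_0=0$. By \ref{F1}, $\|T^nh_j\|\le2\|T^ny\|$ for $n\le k_{2j+2}$.
Since $y_j=2^j(h_j-h_{j-1})$, it follows that
\begin{equation}\label{eq:hump}
\|T^ny_j\|\le2^{j+2}\|T^ny\|\qquad(n\le k_{2j}).
\end{equation}

Fix $C>0$. Let $i\geq 1$ satisfy $2^i\ge4C$, and let
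$k_{2i}\le N\le k_{2i+2}$. Each of the $i$ indices $j\in(i,2i]$
satisfies $k_j\le N\le k_{2j}$ and $2^{j+2}C\le r_j$. By disjointness,
one of them also satisfies $\varphi_N(D_j)\le1/i$. For this $j$,
\eqref{eq:hump} and \eqref{eq:bad} give
\[
\varphi_N(\{n\in A:\|T^ny\|\le C\})
\le\varphi_N(\{n\in A:\|T^ny_j\|\le r_j\})
\le\frac2{4^i}+\frac1i .
\]
Hence $\{n\in A:\|T^ny\|\le C\}$ is not large for any $C$, contrary to
the hypothesis.
\end{proof}

\end{document}
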